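\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf{1}}

\title{Majorana stabiliser codes and absolutely maximally entangled states of quadratically many parties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor \(2+o(1)\), the largest number of fermionic parties of local dimension \(q=2^h\) that can share an absolutely maximally entangled state. Such a state exists for every \(n\leq q^2\) and for no \(n>2q^2+2q-1\). For quqits, the known families have a number of parties that is only linear in \(q\). More generally, fermionic codes attain the quantum Singleton bound for every distance and every length up to \(q^2\). We also prove that a long additive MDS code in characteristic two is self-dual in essentially at most one way. Consequently, the codes that work for fermions cannot be made to work for quqits, whatever symplectic forms are put on their coordinates.
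\end{abstract}

\section{Introduction}

A pure state of \(n\) parties is absolutely maximally entangled (AME) if every set of at most \(n/2\) parties is maximally mixed. The main question about these states is how large \(n\) can be for a given local dimension \(q\). Scott \cite{scott} proved that \(n\leq2q^2-2\) if \(n\) is even and \(n\leq2q^2+2q-1\) if \(n\) is odd. For \(q>2\), both bounds were recently lowered by two \cite{fifteen}. The constructions are much shorter. Reed--Solomon codes give \(n=q+1\), and Hontarenko and \.Zyczkowski \cite{HZ} reach \(n=2q\) for odd prime powers \(q\). Ball, Moreno and Simoens \cite{BMS} described stabiliser codes over fields of even order as sets of symplectic polar spaces, and ruled out a stabiliser AME state with \(n=8\) and \(q=4\). By varying the symplectic forms on the coordinates of a Reed--Solomon code, McGuire \cite{mcguire} obtained quantum MDS codes of length \(q^2+1\) whose distance, for even \(q\), is about a third of the length. An AME state needs one half.

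Here we ask the same question for parties that hold fermions. In that setting we find the order of magnitude, and it is the quadratic one. Suppose that each party holds \(m\) Majorana modes, where \(mn\) is even, and put \(q=2^{m/2}\). If \(m=2h\), a party holds \(h\) ordinary fermionic modes and \(q=2^h\) is the dimension of its Fock space.

\begin{theorem}\label{thm:main}
Let \(n\geq2\), let \(mn\) be even and let \(q=2^{m/2}\).
\begin{enumerate}[(i)]
\item If \(n\leq q^2\), there is a fermionic AME state of \(n\) parties.
\item If \(2\leq2k\leq n\leq q^2\), there is a pure fermionic \((\!(n,q^{n-2k},k+1)\!)_q\) code.
\item A pure fermionic \((\!(n,K,k+1)\!)_q\) code has \(K\leq q^{n-2k}\). If equality holds and \(k\geq2\), then \(n\leq q^2+k-1\).
\item A fermionic AME state has \(n\leq2q^2-2\) if \(n\) is even, and \(n\leq2q^2+2q-1\) if \(n\) is odd.
\end{enumerate}
The states and codes in (i) and (ii) are stabiliser codes. The bounds in (iii) and (iv) hold for arbitrary states and codes.
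\end{theorem}

In particular, for even \(n\), the least number of Majorana modes per party that allows an AME state is \(\lceil\log_2n\rceil\) or \(\lceil\log_2n\rceil-1\). The theorem gives fermionic AME states with \(q=4\) and \(n=8,12,16\). For quqits, the first of these has no stabiliser analogue \cite{BMS} and the other two have no analogue at all \cite{HESG}.

The proof is short and its ingredients are known. Majorana stabiliser codes are due to Bravyi, Terhal and Leemhuis \cite{BTL}, and their relation with binary self-orthogonal codes was used by Vijay and Fu \cite{VF}. Self-dual Reed--Solomon codes in characteristic two were given by Grassl and Gulliver \cite{GG}. Trace-orthogonal bases are used as in \cite{BMS}, and the upper bounds adapt the weight enumerator arguments of \cite{scott,HG}. What we add is that, once the modes are grouped into parties, the construction and the bound meet up to a factor of about two.

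Our second result explains why quqits behave differently. Geometrically, passing from quqits to fermions replaces symplectic polarities by pseudo-polarities. We prove in Theorem~\ref{thm:unique} that for even \(n>2q-2\), the underlying additive MDS code determines its polarities up to an automorphism. It follows that no Reed--Solomon or Chinese remainder code in characteristic two gives a quqit AME state of such a length. It also follows that, on \(\FF_{q^2}\)-linear codes of such a length, varying the forms as in \cite{mcguire} gives no AME states other than the Hermitian ones. We do not settle the problem for quqits. Both the order of magnitude of \(n\) and the case \((n,q)=(8,4)\) remain open there.

Section~\ref{sec:prelim} recalls fermionic codes and relates them to classical codes. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:geometry} contains the geometry and the uniqueness theorem, and Section~\ref{sec:applications} collects consequences.

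\section{Preliminaries}\label{sec:prelim}

Throughout, \(N=mn\) is even, \(q=2^{m/2}\) and \(Q=q^2=2^m\).

\subsection{Majorana operators}

Let \(c_1,\dots,c_N\) be pairwise anticommuting Hermitian operators with \(c_j^2=I\), acting on a Hilbert space \(\HH\) of dimension \(2^{N/2}=q^n\). For \(x\in\FF_2^N\), let \(c(x)\) be the product, in increasing order, of the \(c_j\) for which the \(j\)-th entry of \(x\) is \(1\), and let \(|x|\) be the number of factors. The operators \(c(x)\) are unitary and form an orthogonal basis of the space of operators on \(\HH\). In particular, \(\Tr c(x)=0\) for \(x\neq0\). They satisfy
\begin{equation}\label{eq:commute}
c(x)c(y)=(-1)^{|x||y|+x\cdot y}\,c(y)c(x).
\end{equation}

We split \(x\) into \(n\) consecutive blocks \(x_1,\dots,x_n\in\FF_2^m\), one for each party. The \emph{support} of \(x\) is \(\supp(x)=\{i\mid x_i\neq0\}\), and its \emph{weight} \(\wt(x)\) is the size of the support. The operators of a set \(T\) of parties are spanned by the \(c(x)\) with \(\supp(x)\subseteq T\).

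\subsection{Fermionic codes}

\begin{definition}
A \emph{fermionic code} is a nonzero subspace of \(\HH\) whose orthogonal projector \(\Pi\) is a linear combination of operators \(c(x)\) with \(|x|\) even. It is a \emph{pure \((\!(n,K,d)\!)_q\) code} if it has dimension \(K\) and
\[\Pi c(x)\Pi=0\qquad\text{whenever }1\leq\wt(x)<d.\]
A \emph{fermionic AME state} is a pure \((\!(n,1,\lfloor n/2\rfloor+1)\!)_q\) code.
\end{definition}

The condition on \(\Pi\) is the parity superselection rule. For \(K=1\), the displayed condition says that the state agrees with the maximally mixed state on the operators of any \(d-1\) parties.

\subsection{Majorana stabiliser codes as self-orthogonal codes}

The following construction is that of \cite{BTL,VF}, with weights counted in blocks. Here \(C^\perp\) is the dual with respect to the dot product.

\begin{lemma}\label{lemma:stabiliser}
Let \(C\leqslant\FF_2^N\) satisfy \(C\subseteq C^\perp\), and suppose that every nonzero word of \(C^\perp\) has weight at least \(d\). Then there is a pure fermionic \((\!(n,q^n/|C|,d)\!)_q\) code.
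\end{lemma}
\begin{proof}
Let \(y^{(1)},\dots,y^{(r)}\) be a basis of \(C\). Each \(|y^{(j)}|\) is even, because \(y^{(j)}\cdot y^{(j)}=0\). Since \(c(y^{(j)})^2=\pm I\), some scalar multiple \(g_j\) of \(c(y^{(j)})\) is a Hermitian involution. The \(g_j\) commute by \eqref{eq:commute}, so
\[\Pi=\prod_{j=1}^r\frac{I+g_j}{2}\]
is an orthogonal projector. It is a combination of even monomials and its trace is \(q^n/2^r\). If \(1\leq\wt(x)<d\), then \(x\notin C^\perp\), so \(c(x)\) anticommutes with some \(g_j\). Hence \(\Pi c(x)\Pi=\Pi g_jc(x)g_j\Pi=-\Pi c(x)\Pi\).
\end{proof}

We call this the \emph{Majorana stabiliser code} of \(C\). Let \(\tr\) be the trace from \(\FF_Q\) to \(\FF_2\). By \cite{SL}, \(\FF_Q\) has a basis \(e_1,\dots,e_m\) over \(\FF_2\) with \(\tr(e_ie_j)=\delta_{ij}\). We use it to identify each block with \(\FF_Q\). The weight becomes the Hamming weight on \(\FF_Q^n\), and
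\begin{equation}\label{eq:trace}
x\cdot y=\tr\Big(\sum_{i=1}^nx_iy_i\Big).
\end{equation}

\section{Fermionic codes that attain the Singleton bound}\label{sec:main}

\subsection{The construction}

Let \(n\leq Q\), choose distinct \(a_1,\dots,a_n\in\FF_Q\) and put \(P=\prod_i(X-a_i)\). Every element of \(\FF_Q\) is a square, so there are nonzero \(v_i\in\FF_Q\) with \(v_i^2=1/P'(a_i)\). For \(f\in\FF_Q[X]\), put
\[\operatorname{ev}(f)=(v_1f(a_1),\dots,v_nf(a_n)),\]
and for \(0\leq j\leq n\) let \(C_j=\{\operatorname{ev}(f)\mid\deg f<j\}\). Then \(|C_j|=Q^j\), and the nonzero words of \(C_j\) have weight at least \(n-j+1\).

\begin{lemma}\label{lemma:residue}
If \(\deg(fg)<n\), then \(\operatorname{ev}(f)\cdot\operatorname{ev}(g)\) is the trace of the coefficient of \(X^{n-1}\) in \(fg\). In particular, \(C_j^\perp=C_{n-j}\).
\end{lemma}
\begin{proof}
By Lagrange interpolation,
\[fg=\sum_{i=1}^n\frac{f(a_i)g(a_i)}{P'(a_i)}\,\frac{P}{X-a_i}.\]
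Compare the coefficients of \(X^{n-1}\) and apply \eqref{eq:trace}. This proves the first claim and gives \(C_{n-j}\subseteq C_j^\perp\). Both spaces have \(Q^{n-j}\) elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i) and (ii)]
If \(2k\leq n\), then \(C_k\subseteq C_{n-k}=C_k^\perp\), and the nonzero words of \(C_{n-k}\) have weight at least \(k+1\). Lemma~\ref{lemma:stabiliser} gives (ii). Taking \(n=2k\) gives (i) for even \(n\).

Now let \(n=2k+1\). Then \(m\) is even, so \(\FF_q\) is a subfield of index two in \(\FF_Q\), and \(\tr\) vanishes on it. Let
\[C=\{\operatorname{ev}(f)\mid\deg f\leq k\text{ and the coefficient of \(X^k\) in \(f\) lies in }\FF_q\}.\]
For two such polynomials \(f\) and \(g\), the coefficient of \(X^{n-1}\) in \(fg\) lies in \(\FF_q\). So \(C\subseteq C^\perp\) by Lemma~\ref{lemma:residue}. Since \(|C|=qQ^k=2^{N/2}\), we have \(C=C^\perp\). The nonzero words of \(C\subseteq C_{k+1}\) have weight at least \(k+1\), and Lemma~\ref{lemma:stabiliser} gives an AME state.
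\end{proof}

\subsection{The upper bounds}

Let \(\Pi\) be the projector of any fermionic code of dimension \(K\). For \(x\in\FF_2^N\) and a set \(U\) of parties, define
\[a(x)=\frac{|\Tr(\Pi c(x))|^2}{K^2}\qquad\text{and}\qquad A(U)=\sum_{\supp(x)\subseteq U}a(x).\]
Note that \(a(0)=1\) and \(a(x)\geq0\).

\begin{lemma}\label{lemma:enumerator}
For a pure \((\!(n,K,k+1)\!)_q\) code and \(|U|\geq n-k\), we have \(A(U)=q^{2|U|-n}/K\).
\end{lemma}
\begin{proof}
In the expansion \(\Pi=q^{-n}\sum_x\Tr(\Pi c(x)^\dagger)c(x)\), only terms with \(|x|\) even occur. For these terms, \eqref{eq:commute} gives \(c(y)c(x)c(y)^\dagger=(-1)^{x\cdot y}c(x)\) for every \(y\). Therefore
\[\Tr\big(\Pi c(y)\Pi c(y)^\dagger\big)=\frac{K^2}{q^n}\sum_x(-1)^{x\cdot y}a(x).\]
Sum this over the \(q^{2(n-|U|)}\) vectors \(y\) whose support is disjoint from \(U\). They have weight at most \(k\), so on the left only \(y=0\) contributes, and the sum is \(K\). On the right only the \(x\) with \(\supp(x)\subseteq U\) survive, and the sum is \(K^2q^{n-2|U|}A(U)\).
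\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (iii) and (iv)]
For \(|U|=n-k\), Lemma~\ref{lemma:enumerator} gives \(1\leq A(U)=q^{n-2k}/K\). Suppose that equality holds and \(k\geq2\). Then \(a(x)=0\) for \(1\leq\wt(x)\leq n-k\). By the same lemma, the \(a(x)\) with a given support of size \(n-k+1\) add up to \(q^2-1\). Hence, for \(|U|=n-k+2\),
\[q^4=A(U)\geq1+(n-k+2)(q^2-1).\]
So \(n-k+2\leq q^2+1\), which proves (iii).

If \(n=2k\geq4\) and \(K=1\), then (iii) gives \(k\leq q^2-1\). The bound for \(n=2\) is trivial. Finally, let \(n=2k+1\) and \(K=1\). By definition, \(a(x)=0\) for \(1\leq\wt(x)\leq k\). By Lemma~\ref{lemma:enumerator}, the \(a(x)\) with a given support of size \(k+1\) add up to \(q-1\). Hence, for \(|U|=k+2\),
\[q^3=A(U)\geq1+(k+2)(q-1).\]
So \(k\leq q^2+q-1\), which completes the proof of (iv).
\end{proof}

\begin{corollary}
For even \(n\), the least \(m\) for which a fermionic AME state of \(n\) parties exists satisfies
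\[\lceil\log_2(n+2)\rceil-1\leq m\leq\lceil\log_2n\rceil.\]
If \(n\) is a power of two, then \(m=\log_2n\).
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, the condition \(n\leq2^m\) is sufficient and \(n+2\leq2^{m+1}\) is necessary.
\end{proof}

\section{The geometry of self-dual additive MDS codes}\label{sec:geometry}

In this section \(n=2k\geq4\), and \(V_1,\dots,V_n\) are vector spaces of dimension \(m\) over \(\FF_2\). A subspace \(C\leqslant V_1\oplus\dots\oplus V_n\) is an \emph{additive MDS code of dimension \(k\)} if its projection to any \(k\) summands is bijective. The column blocks of a generator matrix then span \(n\) projective \((m-1)\)-spaces of \(\PG(km-1,2)\), any \(k\) of which span the whole space.

\subsection{Symplectic polarities and pseudo-polarities}

\begin{definition}
A \emph{self-duality} of \(C\) is a family \(\beta=(\beta_1,\dots,\beta_n)\) of nondegenerate symmetric bilinear forms \(\beta_i\) on \(V_i\) such that
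\[\beta(x,y):=\sum_{i=1}^n\beta_i(x_i,y_i)=0\qquad\text{for all }x,y\in C.\]
\end{definition}

As \(C\) has half the dimension of the ambient space, it equals its own dual with respect to \(\beta\). Each form defines a polarity of the corresponding \((m-1)\)-space. Over \(\FF_2\) there are two kinds. If \(\beta_i\) is alternating, the polarity is symplectic. Otherwise it is a pseudo-polarity, and \(\beta_i\) is isometric to the dot product \cite{albert}.

Thus \(C\) is, after a change of basis in each \(V_i\), the code of a quqit stabiliser AME state if and only if it has a self-duality in which all forms are alternating \cite{BMS}. It is the code of a Majorana stabiliser AME state if and only if it has one in which no form is alternating.

\subsection{Uniqueness of the polarities}

Let \(E(C)\) be the ring of all tuples \(\theta=(\theta_1,\dots,\theta_n)\) of linear maps \(\theta_i:V_i\to V_i\) with \(\theta C\subseteq C\).

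\begin{lemma}\label{lemma:field}
If \(n>2q-2\), then \(E(C)\) is a field.
\end{lemma}
\begin{proof}
First consider an additive MDS code of length \(2k\) and dimension \(k\) over alphabets of size \(s\geq2\). The words that vanish in \(k-2\) given positions form a group of order \(s^2\). In this group, the kernels of the other \(k+2\) coordinates have order \(s\) and pairwise trivial intersections. So \((k+2)(s-1)\leq s^2-1\), that is,
\begin{equation}\label{eq:packing}
n\leq2s-2.
\end{equation}

Let \(\theta\in E(C)\). For each set \(T\) of \(k\) positions, the projection \(C\to\bigoplus_{i\in T}V_i\) is an isomorphism that commutes with \(\theta\). So \(\sum_{i\in T}\operatorname{rank}\theta_i\) does not depend on \(T\), and all \(\theta_i\) have the same rank \(\rho\). The same isomorphism maps \(\theta C\) onto \(\bigoplus_{i\in T}\operatorname{im}\theta_i\), and \(C\cap\ker\theta\) onto \(\bigoplus_{i\in T}\ker\theta_i\). These two codes are therefore additive MDS codes of dimension \(k\), over alphabets of size \(2^\rho\) and \(2^{m-\rho}\). If \(0<\rho<m\), one of these sizes lies between \(2\) and \(q\), and \eqref{eq:packing} gives \(n\leq2q-2\), a contradiction.

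So a nonzero \(\theta\) is bijective and \(\theta C=C\). Hence \(E(C)\) is a finite division ring, and a field by Wedderburn's theorem.
\end{proof}

\begin{theorem}\label{thm:unique}
Let \(C\) be an additive MDS code of dimension \(k\geq2\) and length \(n=2k>2q-2\). If \(\beta\) and \(\gamma\) are self-dualities of \(C\), there is an invertible \(\sigma\in E(C)\) such that
\[\gamma_i(u,v)=\beta_i(\sigma_iu,\sigma_iv)\qquad\text{for all \(i\) and all }u,v\in V_i.\]
In particular, \(\gamma_i\) is alternating if and only if \(\beta_i\) is.
\end{theorem}
\begin{proof}
For \(\theta\in E(C)\), let \(\theta^*\) be its adjoint with respect to \(\beta\). It again acts on each summand separately. For \(x,y\in C\) we have \(\beta(\theta^*x,y)=\beta(x,\theta y)=0\), so \(\theta^*x\in C\). Thus \(\theta\mapsto\theta^*\) is an automorphism of the field \(E(C)\). Let \(F\) be its fixed field.

There are invertible maps \(\theta_i\) with \(\gamma_i(u,v)=\beta_i(u,\theta_iv)\). For \(x,y\in C\) we have \(\beta(x,\theta y)=\gamma(x,y)=0\), so \(\theta\in E(C)\). As \(\beta\) and \(\gamma\) are symmetric, \(\theta^*=\theta\). Now \(F\) is a finite field of characteristic two, so \(\theta=\sigma^2\) for some nonzero \(\sigma\in F\). Then \(\gamma_i(u,v)=\beta_i(u,\sigma_i^2v)=\beta_i(\sigma_iu,\sigma_iv)\).
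\end{proof}

\begin{remark}
Some condition on the length is needed. Let \(m\) be even and \(n\leq q\), and choose the points \(a_i\) of Section~\ref{sec:main} in \(\FF_q\). Then \(C_k\) is invariant under \(z\mapsto z^q\). It is therefore self-dual for the forms \(\tr(uv)\) and also for the alternating forms \(\tr(uv^q)\).
\end{remark}

\subsection{Consequences for quqits}

In this subsection \(q=2^h\) is an integer and \(n=2k>2q-2\). By \cite{BMS}, two stabiliser codes are equivalent if and only if their additive codes differ by a permutation of the positions and a symplectic transformation in each position. For long AME states, the word ``symplectic'' can be dropped.

\begin{corollary}
Two quqit stabiliser AME states of \(n\) parties are equivalent if and only if their sets of \((2h-1)\)-spaces are projectively equivalent, without regard to the polarities.
\end{corollary}
\begin{proof}
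Equivalent states give projectively equivalent sets. Conversely, a projective equivalence gives, after a permutation of the positions, invertible linear maps \(\varphi_i\) that take the first code \(C\) to the second. Let \(\beta\) be the symplectic forms of \(C\), and let \(\gamma\) be the pull-back under \(\varphi\) of those of the second code. With \(\sigma\) as in Theorem~\ref{thm:unique}, the maps \(\varphi_i\sigma_i^{-1}\) are symplectic and take \(C\) to the second code.
\end{proof}

Write \(Q=r^e\), and let \(P_1,\dots,P_n\in\FF_r[X]\) be pairwise coprime monic polynomials of degree \(e\). The \emph{Chinese remainder code}
\[\{(f\bmod P_1,\dots,f\bmod P_n)\mid f\in\FF_r[X],\ \deg f<ke\}\]
is an additive MDS code of dimension \(k\). For \(e=1\) it is a Reed--Solomon code.

\begin{corollary}
No choice of symplectic forms on its coordinates makes a Chinese remainder code of length \(n=2k>2q-2\) and dimension \(k\) self-dual.
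\end{corollary}
\begin{proof}
Let \(P=\prod_iP_i\) and write \(1/P=\sum_ig_i/P_i\), where \(\deg g_i<e\). Then \(g_i\) is coprime to \(P_i\). For a rational function \(w\), let \(\ell(w)\) be the trace to \(\FF_2\) of the coefficient of \(X^{-1}\) in the expansion of \(w\) at infinity. Put
\[\beta_i(f,g)=\ell(fgg_i/P_i).\]
This is a symmetric form on \(\FF_r[X]/(P_i)\). It is nondegenerate, because \(\beta_i(f,\cdot)=0\) forces \(fg_i/P_i\) to be a polynomial. If \(f\) and \(g\) have degree less than \(ke\), then \(\deg(fg)\leq\deg P-2\), so \(\sum_i\beta_i(f,g)=\ell(fg/P)=0\). Thus \(\beta\) is a self-duality.

Suppose that the code has a symplectic self-duality. By Theorem~\ref{thm:unique}, every \(\beta_i\) is alternating. Taking \(f=g=\lambda X^j\), for all \(\lambda\in\FF_r\) and \(j\geq0\), shows that the expansion of \(g_i/P_i\) contains no odd powers of \(X\). So its derivative vanishes, and \(g_i'P_i=g_iP_i'\). Hence \(P_i\) divides \(P_i'\), which means that \(P_i'=0\) and \(P_i\) is a square. There are only \(r^{e/2}=q\) monic squares of degree \(e\), so \(n\leq q\leq2q-2\), a contradiction.
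\end{proof}

\begin{corollary}
Let \(C\) be an \(\FF_{q^2}\)-linear MDS code of length \(n=2k>2q-2\) and dimension \(k\). If \(C\) is self-dual for some symplectic \(\FF_2\)-bilinear forms on its coordinates, then \(C\) is Hermitian self-dual after scaling the coordinates.
\end{corollary}
\begin{proof}
The field \(E(C)\) contains the scalars \(\FF_Q\), and \(V_1\) is a vector space over it with \(Q\) elements. So \(E(C)=\FF_Q\). Let \(\beta\) be the given self-duality and let \(*\) be the adjoint, as in the proof of Theorem~\ref{thm:unique}. Then
\[\beta_i(u,v)=\beta_i(v^*u,1)=\tr(b_iuv^*)\]
for some nonzero \(b_i\in\FF_Q\), and \(b_i^*=b_i\) by symmetry. The form \(\tr(b_iuv)\) is not alternating, so \(*\) is not the identity. Hence \(v^*=v^q\) and \(b_i\in\FF_q\). As \(C\) is linear, \(\sum_ib_ix_iy_i^q=0\) for all \(x,y\in C\). Finally, write \(b_i=w_i^{q+1}\) and multiply the \(i\)-th coordinate by \(w_i\).
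\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Parameters that quqits cannot attain}

\begin{example}
Take \(n=Q\) and let the \(a_i\) run through \(\FF_Q\). Then \(P'=1\), and the code is just
\[\{(f(a))_{a\in\FF_Q}\mid\deg f<Q/2\}.\]
For \(Q=4\), this gives an AME state of four fermionic modes, although there is no AME state of four qubits \cite{HS}. For \(Q=16\), it gives an AME state of \(16\) parties with \(q=4\), and twelve points of \(\FF_{16}\) give one of \(12\) parties. Neither exists for quqits, by the shadow inequalities \cite{HESG}.
\end{example}

Eight and seven points of \(\FF_{16}\) give fermionic \((\!(8,1,5)\!)_4\) and \((\!(7,4,4)\!)_4\) codes. These are the two parameter sets that are excluded for quqit stabiliser codes in \cite{BMS}.

\subsection{The exact length for linear codes}

Chen and Huang \cite{CH} proved the linear MDS conjecture in characteristic two. It states that a linear MDS code over \(\FF_Q\) of dimension \(2\leq k\leq n-2\) has \(n\leq Q+1\), unless \(k\in\{3,Q-1\}\), in which case \(n\leq Q+2\).

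\begin{corollary}
Let \(n\geq4\) be even. There is a Majorana stabiliser AME state whose code \(C\subseteq\FF_Q^n\) is \(\FF_Q\)-linear if and only if \(n\leq q^2\).
\end{corollary}
\begin{proof}
The codes \(C_k\) are linear. Conversely, such a \(C\) is an MDS code of dimension \(k=n/2\). By \eqref{eq:trace} and linearity, \(\sum_ix_iy_i=0\) for all \(x,y\in C\). If \(n>Q\), then \(n=Q+2\) and \(Q/2+1\in\{3,Q-1\}\), so \(Q=4\). The columns \(p_1,\dots,p_6\) of a generator matrix are then points of \(\PG(2,4)\), no three collinear, with \(\sum_ip_ip_i^T=0\). They impose dependent conditions on the six-dimensional space of quadratic forms, so they lie on a conic. But a nondegenerate conic has five points, and the points of a degenerate conic lie on two lines.
\end{proof}

\subsection{Many parties of a fixed dimension}

Stichtenoth \cite{stichtenoth} proved that over \(\FF_{q^2}\) there are Euclidean self-dual codes of unbounded length \(n\) and distance \(d\) with \(\liminf d/n\geq\frac12-\frac1{q-1}\). By \eqref{eq:trace}, Lemma~\ref{lemma:stabiliser} applies to them.

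\begin{corollary}
For each \(q=2^h\) there are pure fermionic \((\!(n,1,d)\!)_q\) codes with \(n\to\infty\) and
\[\liminf\frac dn\geq\frac12-\frac1{q-1}.\]
\end{corollary}

For quqits of square dimension \(q\), the CSS construction needs such codes over \(\FF_q\), and gives \(\frac12-\frac1{\sqrt q-1}\).

\subsection{The Jordan--Wigner image}

Our states can also be read as quqit states. The entropy that they lose in this way depends only on the boundary of the subsystem.

\begin{theorem}
Let \(q=2^h\) and \(2\leq n\leq q^2\), and place \(n\) quqits on a circle. There is a stabiliser state in which every set \(T\) of at most \(n/2\) parties that consists of \(t\geq1\) arcs has entropy at least \(h|T|-(t-1)\) bits.
\end{theorem}
\begin{proof}
Let \(C=C^\perp\) be the code from the proof of Theorem~\ref{thm:main} (i). Its words have even \(|x|\), so it contains the all-one vector \(\one\). Represent the Majorana operators on \(hn\) qubits by
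\[c_{2j-1}=Z_1\cdots Z_{j-1}X_j,\qquad c_{2j}=Z_1\cdots Z_{j-1}Y_j.\]
The state becomes a stabiliser state of \(n\) groups of \(h\) qubits. The entropy of \(T\) is \(h|T|-\dim D\), where \(D\) is the space of those \(x\in C\) for which \(c(x)\) acts trivially outside \(T\).

Put \(s_i=\sum_{j>i}|x_j|\bmod2\) for \(0\leq i\leq n\). Then \(c(x)\) acts trivially on party \(i\) if and only if every entry of \(x_i\) equals \(s_i\). In that case \(|x_i|\) is even and \(s_{i-1}=s_i\). Also \(s_0=s_n=0\). So, for \(x\in D\), the value \(s_i\) is constant on each of the \(t\) arcs outside \(T\), and we obtain a linear map \(D\to\FF_2^t\). It is injective, because no nonzero word of \(C\) is supported in \(T\). For the same reason, a word with image \((1,\dots,1)\) would equal \(\one\). But \(\one\) has \(s_i=0\) for all \(i\). So the map is not surjective, and \(\dim D\leq t-1\).
\end{proof}

\section{Conclusion}

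For fermions of local dimension \(q=2^h\), the largest AME state has between \(q^2\) and \(2q^2+2q-1\) parties, and the Singleton bound is attained at every distance for all lengths up to \(q^2\). For even lengths above \(2q-2\), an additive MDS code cannot give both a fermionic and a quqit AME state. The following questions remain.

\begin{enumerate}[(i)]
\item Are there quqit AME states with \(n/q\) unbounded? For stabiliser states with \(n\) and \(q\) even, Section~\ref{sec:geometry} shows that the classical code cannot be a Reed--Solomon or Chinese remainder code.
\item Can the factor two in Theorem~\ref{thm:main} be removed? For stabiliser states with \(n\) even, this would follow from the MDS conjecture for additive codes.
\item Theorem~\ref{thm:unique} concerns rate zero, whereas the codes of \cite{mcguire} have rate at least about one third. Do quqit MDS codes of superlinear length exist at the rates in between?
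\end{enumerate}

\end{document}
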